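\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{Who Gets Replaced in a Long Chain?\\ Optimal AI Deployment in Teams of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal can randomly replace members of a sequential team with AI agents that never shirk. Cheng, Dogan, and Yildirim identified who is replaced when there are three workers and one AI agent. We ask two questions. What happens in a team of arbitrary size? And do the humans always remain connected when there are several AI agents? We obtain four results. First, we solve the one-agent problem for every team size and every complementary technology. The optimum is unique, no interior worker is replaced, and the last worker is replaced with a probability between $1/2$ and $0.6046\ldots$; both bounds are sharp. Second, with several agents, it can be strictly optimal to split the human chain, even under O-ring production. Third, the chain is never split if complementarity is strong, whatever the numbers of workers and agents. Fourth, for every technology, optimal Nash implementation with $K$ agents and $n\ge 100K$ workers puts only the first $K$ and the last $20K$ workers at risk.

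\medskip
\noindent\textbf{Keywords:} \emph{artificial intelligence, moral hazard in teams, peer monitoring, randomization}

\noindent\textbf{JEL Codes:} \emph{D86, J31, L23, M54, O33}
\end{abstract}

\section{Introduction}

In a sequential team, a worker is deterred from shirking partly because those who come after him would shirk too \citep{W}. An AI agent that always works stops this cascade. Replacing a worker therefore saves his rent but makes his predecessors more expensive to motivate.

\citet{CDY}, henceforth CDY, introduced a model of this trade-off and showed that the principal should randomize. Their main characterization concerns three workers and one AI agent. The middle worker is never replaced, the last is at least as exposed as the first, some capacity may stay idle, and the wage ranking is preserved. For $n$ workers, they also prove that worker $n-1$ is never replaced, which leaves positions $2,\dots,n-2$ open. For several agents, they observe that the best deterministic deployment keeps the humans connected and that randomization improves on it. They do not characterize the optimum.

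These findings suggest a conjecture: \emph{for any numbers of workers and AI agents, an optimal deployment always leaves the humans in one unbroken chain.} We show that it is true for one agent and false in general, and we establish what survives of it.

First, we solve the one-agent problem completely (Propositions~\ref{p:who} and~\ref{p:formula}). All $n-2$ interior workers are safe. The last worker is replaced more than half of the time but less than $60.5\%$ of the time, regardless of team size and technology. These bounds are new even for three workers. One scalar equation gives the optimum, and with it the exact conditions for idle capacity and for the first worker to be safe as well. CDY's conclusions about wages extend to all $n$.

Second, we disprove the conjecture (Proposition~\ref{p:false}). With many agents and weak complementarity, the principal gains by sometimes placing an AI between two humans. The wage ranking is more fragile still and can be reversed with two agents (Proposition~\ref{p:wage}).

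Third, the conjecture holds for every team size and capacity when complementarity is strong (Proposition~\ref{p:strong}). This covers O-ring production with parameter at most $1/2$.

Fourth, with no further assumption on the technology, the chain can break only near its end (Proposition~\ref{p:core}). The number of workers at risk is at most proportional to the number of AI agents, however large the team. We prove this result for Nash implementation. All our other results also hold when punishments must be credible in the sense used by CDY.

The model and the wage formula are due to CDY, who build on \citet{W}. \citet{GW} study a related interaction between formal and peer monitoring. \citet{HLR} and \citet{DLTW} show in other team settings that a principal can profit from keeping workers uncertain. \citet{DHILS} study contiguous chains of automated steps in a theory of task assignment, whereas contiguity here concerns the humans and comes from incentives. Our method is to write the principal's problem as a convex program and use standard minimax duality to compare deterministic deployments at fixed wages.

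Section~\ref{s:model} presents the model, Section~\ref{s:analysis} solves it for one agent, and Section~\ref{s:ext} treats several agents. Section~\ref{s:end} concludes. Proofs are in the appendix.

\section{Model}\label{s:model}

We use the model of CDY and allow $K$ AI agents, where $1\le K\le n-1$ and $n\ge3$. Their baseline is $K=1$. For positions, $[a,b]$ denotes $\{a,\dots,b\}$.

\paragraph{Production, information, and contracts.} Risk-neutral workers $1,\dots,n$ move in order. Each sees whether the preceding task was performed, and then either works at cost $c>0$ or shirks. If $k$ tasks are performed, the project succeeds with probability $p_k$. Both $p_k$ and $p_{k+1}-p_k$ are strictly increasing in $k$. A retained worker $i$ receives $w_i$ after success and nothing after failure. Write
\[
q_j=p_n-p_{n-j},\qquad d_j=q_j-q_{j-1},\qquad \theta=1/p_n .
\]
Thus $q_j$ is the loss caused by $j$ shirkers. It is strictly increasing and strictly concave, with $q_0=0$. In particular, $q_j/j$ is decreasing. Also $\theta\le 1/q_n$.

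\paragraph{AI replacement.} An AI agent always performs its task and costs the principal $c$. A \emph{roster} is the set $S\subseteq[1,n]$ of retained humans, and it must satisfy $|S|\ge M:=n-K$. Its maximal intervals are its \emph{runs}. It is \emph{connected} if it has a single run. A \emph{replacement strategy} is a distribution $\mu$ over rosters. Let $h_i=\Pr_\mu(i\in S)$ and $x_i=1-h_i$.

\paragraph{Timing.} The principal announces $(\mu,w)$, and the roster is then drawn. A retained worker learns only that he has been retained and whether the preceding task was performed. Wages are paid once the outcome is known.

\subsection{Discussion of Model Setup}

Under the \emph{trigger profile}, a human works unless he sees that the preceding task was not performed. For $i\in S$, let $L_i(S)$ be the number of positions from $i$ to the end of his run, including $i$. A deviation by $i$ produces $L_i(S)$ shirkers, so it lowers his expected probability of success by
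\[
D_i=\E_\mu\big[q_{L_i(S)}\mid i\in S\big].
\]

Our solution concept is Nash equilibrium. CDY also verify that a worker who observes shirking wants to shirk, believing that his predecessor was the first deviator. At the wage $c/D_i$, this requires
\begin{equation}\label{e:cred}
\E_\mu\big[q_{L_i(S)+1}-q_1\mid i-1,i\in S\big]\le D_i
\end{equation}
whenever the conditioning event has positive probability. We call such a strategy $\mu$ \emph{credible}.

\section{Analysis}\label{s:analysis}

\begin{definition}
A pair $(\mu,w)$ is optimal if it minimizes $\sum_i(x_ic+h_ip_nw_i)$ among the pairs that admit an equilibrium in which every retained worker works on the equilibrium path.
\end{definition}

\paragraph{Compensation for a fixed strategy.} In such an equilibrium, a deviation by $i$ cannot affect anyone beyond the next AI agent. It therefore lowers his expected success probability by at most $D_i$, and so $w_i\ge c/D_i$. At equality the trigger profile is an equilibrium. This is the argument of CDY's Proposition~1. The least cost of $\mu$ is thus $cn+cp_nC(\mu)$, where
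\begin{equation}\label{e:C}
C(\mu)=\sum_{i:\,h_i>0}h_i\Big(\frac1{D_i}-\theta\Big).
\end{equation}
Since $q_1\le D_i\le q_n$, the function $C$ is continuous and an optimum exists.

\paragraph{Comparing rosters at fixed wages.} For $v\in\mathbb R$ and $u\in\mathbb R^n$, define
\[
\psi_j(v)=2v-q_jv^2,\qquad \Phi_u(S)=\sum_{i\in S}\big(\psi_{L_i(S)}(u_i)-\theta\big).
\]
The function $\psi_j$ increases up to $v=1/q_j$, where it equals $1/q_j$, and then decreases. Since $1/D=\max_v(2v-Dv^2)$,
\begin{equation}\label{e:dual}
C(\mu)=\max_u\ \E_\mu\Phi_u(S),
\end{equation}
and $u$ is a maximizer exactly when $u_i=1/D_i$ for all $i$ with $h_i>0$. Hence $C$ is convex. When $cu$ is the wage vector, $\Phi_u(S)$ measures the marginal cost of using roster $S$ more often.

\subsection{Optimal Replacement Strategy}

Let $K=1$, and let $\tau=0.6046\ldots$ be the unique root in $(0,1)$ of $(2-\tau)^4=5-2\tau$.

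\begin{proposition}\label{p:who}
For every $n\ge3$ and every technology, the optimal replacement strategy is unique and credible. It satisfies
\[
x_2^*=\dots=x_{n-1}^*=0,\qquad x_1^*<\tfrac12<x_n^*<\tau .
\]
Neither bound on $x_n^*$ can be improved.
\end{proposition}

An AI in an interior position shortens the cascade of each predecessor by at least two workers. An AI in the last position shortens it by only one. The proof shows that a loss of two always outweighs the gain from replacing a better-paid worker than the first.

\paragraph{Utilization of AI capacity.} To describe the optimum exactly, put
\[
\sigma=\min\Big\{1,\frac{\sqrt{p_0p_n}-p_0}{p_1-p_0}\Big\},\qquad
\chi(t)=\begin{cases}1/q_{n-1}&\text{if }\sigma=1,\\[2pt]
\theta+d_n\big/\big(q_n-\max\{t,\sigma\}\,d_n\big)^2&\text{if }\sigma<1.\end{cases}
\]

\begin{proposition}\label{p:formula}
The probability $x_n^*$ is the unique zero in $(0,1)$ of the strictly increasing function
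\[
F(t)=\sum_{j=2}^{n-1}\frac{d_j}{(q_j-td_j)^2}-\frac1{q_1}+\chi(t),
\]
and $x_1^*=1-x_n^*/\max\{x_n^*,\sigma\}$. Consequently:
\begin{enumerate}
\item[(i)] capacity is underutilized, $x_1^*+x_n^*<1$, if and only if $p_1^2>p_0p_n$;
\item[(ii)] the first worker is never replaced if and only if $\sigma\le x_n^*$. This holds whenever $\sigma\le1/2$ and fails whenever $\sigma\ge\tau$.
\end{enumerate}
\end{proposition}

Part (i) extends CDY's Proposition~4 from $n=3$ to all $n$. Part (ii) identifies a regime, including all technologies with $p_0=0$, in which only the last worker is at risk.

\paragraph{Wages.} Let $w_i^0=c/q_{n-i+1}$ be the optimal wage without AI.

\begin{corollary}\label{c:wage}
The optimal wages satisfy $w_i^0<w_i^*\le w_{i+1}^0$ for $i<n$, and $w_n^*=w_n^0$. They increase strictly along the chain, and the gap between the highest and lowest wage is smaller than without AI.
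\end{corollary}

\section{Extensions to Several AI Agents}\label{s:ext}

\subsection{Splitting the Human Chain}

With one agent, every roster used at the optimum is connected. This can fail with several agents, even for the O-ring technology $p_k=\alpha^{n-k}$ \citep{Kr}.

\begin{proposition}\label{p:false}
Let $10K\le n\le K^2/100$ and $p_k=\alpha^{n-k}$. For all $\alpha<1$ sufficiently close to $1$, some credible strategy is strictly cheaper than every strategy that uses only connected rosters.
\end{proposition}

The intuition is as follows. Under the best connected strategy, worker $M=n-K$ is expensive because he may well be the last human. Worker $M+1$ is cheaper, since being retained tells him that the chain probably continues well beyond him. The principal exploits this belief by occasionally using the roster $[1,M-1]\cup\{M+1\}$.

\subsection{Strong Complementarity}

\begin{proposition}\label{p:strong}
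Suppose that $p_{k+1}-p_0\ge2(p_k-p_0)$ for $0\le k<n$. Then, for every $n$ and $K$, every optimal strategy is credible and uses only connected rosters.
\end{proposition}

The hypothesis holds for O-ring production with $\alpha\le1/2$. Within this one family, therefore, the conjecture is true for strong complementarity and false for weak complementarity.

\subsection{The Protected Middle}

For an arbitrary technology, breaks are confined to the end of the chain.

\begin{proposition}\label{p:core}
Let $n\ge100K$. In every roster used by an optimal strategy, the AI agents among the first $n-20K$ positions occupy an initial segment, possibly empty. In particular, workers $K+1,\dots,n-20K$ are never replaced.
\end{proposition}

At most $21K$ workers are thus at risk, while at least $K$ are at risk if the full capacity is ever used. We have not optimized the constants. Here we do not assert that the optimum is credible.

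\subsection{The Wage Hierarchy}

CDY show that a suboptimal deployment of one agent can upset the wage ranking. With two agents, an optimal deployment can do so.

\begin{proposition}\label{p:wage}
Let $K=2$. For every sufficiently large $n$, there is a technology for which every optimal strategy is credible, retains each of workers $n-2$ and $n-1$ with positive probability, and has $w_{n-2}^*>w_{n-1}^*$.
\end{proposition}

\section{Conclusion}\label{s:end}

With one AI agent, the three-worker findings of CDY on replacement, utilization, and wages hold in teams of any size. With several agents, the middle of a long chain remains protected, but connectedness and the wage ranking may fail. The table summarizes the results.

\begin{center}\small
\begin{tabular}{lll}
\toprule
Question & One agent & $K$ agents\\
\midrule
Who is safe? & Workers $2,\dots,n-1$ & Workers $K+1,\dots,n-20K$, if $n\ge100K$\\
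Are the humans connected? & Always & Under strong complementarity, not in general\\
Do wages rise along the chain? & Always & Not in general, even for $K=2$\\
\bottomrule
\end{tabular}
\end{center}

We leave two questions open. One is the smallest capacity at which connectedness can fail, which our results place between $2$ and $1000$. The other is whether Proposition~\ref{p:core} holds when credibility is imposed as a constraint.

\begin{thebibliography}{9}
\bibitem[Cheng et al.(2025)]{CDY} Cheng, X., Dogan, M., and Yildirim, P. (2025). Artificial intelligence in team dynamics: Who gets replaced and why? arXiv:2506.12337.
\bibitem[Demirer et al.(2026)]{DHILS} Demirer, M., Horton, J.~J., Immorlica, N., Lucier, B., and Shahidi, P. (2026). Chaining tasks, redefining work: A theory of AI automation. arXiv:2606.15960.
\bibitem[D\"utting et al.(2026)]{DLTW} D\"utting, P., Li, Y., Talgam-Cohen, I., and Wu, J. (2026). Transparency in team contracts. arXiv:2611.07494.
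\bibitem[Gershkov and Winter(2015)]{GW} Gershkov, A. and Winter, E. (2015). Formal versus informal monitoring in teams. \emph{American Economic Journal: Microeconomics}, 7(2):27--44.
\bibitem[Halac et al.(2021)]{HLR} Halac, M., Lipnowski, E., and Rappoport, D. (2021). Rank uncertainty in organizations. \emph{American Economic Review}, 111(3):757--786.
\bibitem[Kremer(1993)]{Kr} Kremer, M. (1993). The O-ring theory of economic development. \emph{Quarterly Journal of Economics}, 108(3):551--575.
\bibitem[Sion(1958)]{Si} Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8(1):171--176.
\bibitem[Winter(2010)]{W} Winter, E. (2010). Transparency and incentives among peers. \emph{RAND Journal of Economics}, 41(3):504--523.
\end{thebibliography}

\appendix

\section{Supporting Statements}

\subsection{A Test for Optimality}

The first lemma holds for any increasing sequence $0<q_1<\dots<q_n$ and any $\theta$.

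\begin{lemma}\label{l:test}
Let $\mathcal R$ be a nonempty family of rosters. Let $1\le\ell_i\le n-i+1$ be integers with $L_i(S)\ge\ell_i$ whenever $i\in S\in\mathcal R$. Let $\mu$ minimize $C$ among strategies supported on $\mathcal R$, and put $\lambda=C(\mu)$. Then there is a vector $u$ such that
\begin{enumerate}
\item[(a)] $1/q_{n-i+1}\le u_i\le1/q_{\ell_i}$ for all $i$, and $u_i=1/D_i$ whenever $h_i>0$;
\item[(b)] $\Phi_u\ge\lambda$ on $\mathcal R$, with equality on the support of $\mu$.
\end{enumerate}
If also $\Phi_u>\lambda$ outside $\mathcal R$, then every optimal strategy is supported on $\mathcal R$. This condition holds if, for each roster $S\notin\mathcal R$, some roster $T$ has $\Phi_u(T)<\Phi_u(S)$.
\end{lemma}

\begin{proof}
For strategies on $\mathcal R$, the maximum in \eqref{e:dual} is attained in the box described in (a). For a continuous convex--concave function on a product of compact convex sets, the minimum and maximum can be interchanged \citep{Si}. Hence some $u$ in the box has $\min_{\mathcal R}\Phi_u=\lambda$. Then $\lambda\le\E_\mu\Phi_u\le C(\mu)=\lambda$, which gives (a) and (b).

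If $\Phi_u>\lambda$ outside $\mathcal R$, any strategy $\nu$ that puts mass there has $C(\nu)\ge\E_\nu\Phi_u>\lambda$. Under the last hypothesis, all minimizers of $\Phi_u$ belong to $\mathcal R$, so $\Phi_u>\lambda$ elsewhere.
\end{proof}

\subsection{An Inequality for Concave Losses}

\begin{lemma}\label{l:avg}
Let $1\le t\le y\le n$, $\bar q_t=\frac1t\sum_{j=1}^tq_j$, and $\Delta=\sum_{j=1}^y(q_y-q_j)$. Then
\[
t\Big(\frac1{\bar q_t}-\frac1{q_y}\Big)\le\frac{4\Delta}{q_y^2}.
\]
\end{lemma}

\begin{proof}
With $\xi=q_y/\bar q_t\ge1$, the claim is $t(\xi-1)\le4\Delta/q_y$. The first $t$ terms give $\Delta\ge tq_y(\xi-1)/\xi$, which settles the case $\xi\le4$.

Suppose $\xi>4$. The number $s_j=2\bar q_j/(j+1)$ is the average of $q_1/1,\dots,q_j/j$ with weights proportional to $1,\dots,j$. It therefore decreases in $j$ and is at least $q_j/j$. Put $X=q_y/s_t=\xi(t+1)/2$ and $J=\lfloor X\rfloor$. Then $t\le J\le y$, and
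\[
\Delta\ge J(q_y-\bar q_J)\ge s_tJ\Big(X-\frac{J+1}2\Big)\ge\frac{s_tX(X-1)}2 .
\]
Thus $4\Delta/q_y\ge\xi(t+1)-2\ge t(\xi-1)$.
\end{proof}

\section{Proofs of Results}

Once $u$ has been chosen by Lemma~\ref{l:test}, we write $\Phi$ for $\Phi_u$.

\subsection{Proofs of Section~\ref{s:analysis}}

\begin{proof}[\textbf{Proof of Propositions~\ref{p:who} and~\ref{p:formula} and Corollary~\ref{c:wage}}]\hfill

\noindent\underline{Step 1: interior workers.} Apply Lemma~\ref{l:test} with $\mathcal R=\{[1,n],[2,n],[1,n-1]\}$ and $\ell_i=\max\{1,n-i\}$. Let $S=[1,n]\setminus\{k\}$ with $1<k<n$, and put $m=n-k+1\in[2,n-1]$. Then
\[
\Phi(S)-\Phi([2,n])=\psi_{n-m}(u_1)-\psi_m(u_k)+\sum_{j=m+1}^{n-1}u_{n-j+1}^2(q_j-q_{j-m}).
\]
Since $1/q_n\le u_1\le1/q_{n-m}$, we have $\psi_{n-m}(u_1)\ge1/q_n+(q_n-q_{n-m})/q_n^2$. Also $\psi_m(u_k)\le1/q_m$ and $u_{n-j+1}\ge1/q_j$. Writing $1/q_m-1/q_n$ as a telescoping sum gives
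\[
\Phi(S)-\Phi([2,n])\ge\sum_{j=m+1}^n\Big(\frac{q_j-q_{j-m}}{q_j^2}-\frac{d_j}{q_jq_{j-1}}\Big)>0,
\]
because $q_j-q_{j-m}\ge2d_j$ and $q_j<2q_{j-1}$. So no optimal strategy replaces an interior worker.

\medskip\noindent\underline{Step 2: reduction to one variable.} Fix $t=x_n>0$, and parametrize $x_1$ by $s=t/(1-x_1)$, so that $t\le s\le1$. Then $D_1=q_n-sd_n$ and $D_{n-j+1}=q_j-td_j$ for $2\le j\le n-1$. Hence
\[
C=t\,g(s)+\sum_{j=2}^{n-1}\Big(\frac1{q_j-td_j}-\theta\Big)+(1-t)\Big(\frac1{q_1}-\theta\Big),\qquad g(s)=\frac1s\Big(\frac1{q_n-sd_n}-\theta\Big).
\]
With $\zeta=p_0+sd_n$,
\[
g(s)=\frac{d_n}{p_n\,(p_0+p_n-\zeta-p_0p_n/\zeta)} .
\]
This is strictly decreasing for $\zeta<\sqrt{p_0p_n}$ and strictly increasing afterwards, the threshold that CDY find for $n=3$. The unique best choice is therefore $s=\max\{t,\sigma\}$.

The derivative of $t\,g(\max\{t,\sigma\})$ is $d_n/(q_n-td_n)^2$ for $t>\sigma$ and $g(\sigma)$ for $t<\sigma$. We have $g(1)=1/q_{n-1}-\theta$. If $0<\sigma<1$, then $g'(\sigma)=0$ gives $g(\sigma)=d_n/(q_n-\sigma d_n)^2$. So the cost minimized over $x_1$, which is continuous for $0\le t\le1$, has derivative $F$ on $(0,1)$. The function $F$ is continuous and strictly increasing. Uniqueness, the bounds, and all of Proposition~\ref{p:formula} follow once we show $F(1/2)<0<F(\tau)$.

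\medskip\noindent\underline{Step 3: $F(1/2)<0$.} The inequality of arithmetic and geometric means gives
\[
\frac{d_j}{(q_j-d_j/2)^2}<\frac1{q_{j-1}}-\frac1{q_j}\qquad(2\le j\le n).
\]
It thus suffices to show $\chi(1/2)\le1/q_{n-1}$. If $\sigma\ge1/2$, then $\chi(1/2)=\theta+g(\sigma)\le\theta+g(1)=1/q_{n-1}$. Otherwise, use the displayed inequality for $j=n$ together with $\theta\le1/q_n$.

\medskip\noindent\underline{Step 4: $F(\tau)>0$.} Let $v=1/(q_n-\tau d_n)$. We claim that $\chi(\tau)\ge\psi_{n-1}(v)$. This is immediate if $\sigma=1$. Otherwise take $s=\max\{\tau,\sigma\}$, $\zeta=p_0+sd_n$, and $v'=1/(p_n-\zeta)$, so that $v\le v'\le1/q_{n-1}$. Then
\[
\theta-\psi_n(v')=v'^2(\zeta^2-p_0p_n)/p_n\ge0,
\]
and hence $\chi(\tau)=\theta+d_nv'^2\ge\psi_{n-1}(v')\ge\psi_{n-1}(v)$.

Put $\rho=1-\tau$ and $r_j=d_j/q_{j-1}\le1$. Substituting the claim and telescoping $1/q_1-1/q_{n-1}$ gives
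\begin{equation}\label{e:F}
F(\tau)\ge\sum_{j=2}^{n-1}\frac{r_j^2(1-2\rho-\rho^2r_j)}{q_j(1+\rho r_j)^2}-\frac1{q_{n-1}}\Big(\frac{\rho r_n}{1+\rho r_n}\Big)^2 .
\end{equation}
Let $H(r)=r+\big(\frac{1+\rho r}{1+r+\rho r}\big)^2$. The equation defining $\tau$ is equivalent to $1-2\rho=\rho^2H(1)$. As $H(1)>1$, all terms of the sum in \eqref{e:F} are positive. Keep only the last one and write $r=r_{n-1}$. Since $d_n<d_{n-1}$, we have $r_n<r/(1+r)$, and so
\[
F(\tau)>\frac{\rho^2r^2}{q_{n-1}(1+\rho r)^2}\big(H(1)-H(r)\big).
\]
The fraction inside $H$ is positive and convex in $r$, so $H$ is convex. As $H(0)=1<H(1)$, we get $H(r)\le H(1)$.

\medskip\noindent\underline{Step 5: sharpness.} Take $n=3$. For $p_k=\alpha^{3-k}$ we have $\sigma=1$ and $x_3^*=\sqrt{q_2}/(\sqrt{q_1}+\sqrt{q_2})$. This tends to $1/2$ as $\alpha\to0$, as CDY note. For the upper bound, take $p_k=(z+k)/(z+3)$ with $z>0$ chosen so that $\sqrt{z(z+3)}-z=\tau$. Then $\sigma=\tau$, $r_2=1$, and $r_3=1/2$, so \eqref{e:F} is an equality and $F(\tau)=0$. This linear technology is a limit of strictly complementary ones, whose optimal $x_3^*$ then converge to $\tau$.

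\medskip\noindent\underline{Step 6: credibility and wages.} For $i\ge3$, retaining $i$ implies retaining $i-1$. For $i=2$, the only roster used that omits worker $1$ gives $L_2$ its largest possible value. In both cases $\E[q_{L_i}\mid i-1,i\in S]\le D_i$. Since $q_{L+1}-q_1<q_L$, condition \eqref{e:cred} holds. Finally, $q_{n-1}\le D_1<q_n$, $q_{n-i}<D_i<q_{n-i+1}$ for $1<i<n$, and $D_n=q_1$. This proves the corollary.
\end{proof}

\subsection{Proofs of Section~\ref{s:ext}}

Multiplying $q$ by a positive constant and dividing $\theta$ by the same constant only rescales $C$. It does not affect \eqref{e:cred}.

\begin{proof}[\textbf{Proof of Proposition~\ref{p:false}}]
Rescale so that $q_j=(1-\alpha^j)/(1-\alpha)$ and $\theta=1-\alpha$. Steps 1--4 treat the limit $q_j=j$, $\theta=0$. The hypotheses give $K\ge1000$ and $M\ge9K$. Take any $(\mu,u,\lambda)$ as in Lemma~\ref{l:test} for the connected rosters, with $\ell_i=\max\{1,M-i+1\}$. We show that $S^*=[1,M-1]\cup\{M+1\}$ has $\Phi(S^*)<\lambda$.

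\medskip\noindent\underline{Step 1: all agents are used.} For $i\le K$ we have $u_i\le1/(M-K)<2/n$, so $\psi_L(u_i)>0$ for all $L\le n$. Deleting the first element of an interval longer than $M$ thus lowers $\Phi$. So $\mu$ uses only intervals $[b-M+1,b]$ with $M\le b\le n$. Let $V_b$ be the value of $\Phi$ on this interval, and let $U_b$ be the sum of $u_i^2$ over it. For $b>M$,
\begin{equation}\label{e:V}
V_b-V_{b-1}=2u_b-U_b-\psi_M(u_{b-M}),\qquad 0<\psi_M(u_{b-M})\le1/M.
\end{equation}
Call $b$ \emph{active} if its interval has positive probability. An active $b>M$ has $V_b\le V_{b-1}$, and hence
\begin{equation}\label{e:active}
2u_b-U_b\le1/M.
\end{equation}

\noindent\underline{Step 2: $M$ is active.} Let $b_0$ be the first active point and $D=D_{b_0}$, so $1\le D\le K+1$. For $K<i\le b_0$ we have $h_i=1$ and $D_i=D+b_0-i\le M$. Use $z^{-2}\le(z-\frac12)^{-1}-(z+\frac12)^{-1}$ for the positions $K<i<b_0$, and $K/(M-K)^2\le9/(64M)$ for the first $K$ positions. This gives
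\begin{equation}\label{e:U}
U_{b_0}\le\frac1{D^2}+\frac1{D+1/2}-\frac1{M+1/2}+\frac9{64M}\le\frac1{D^2}+\frac1{D+1/2}-\frac5{6M}.
\end{equation}
For $D\ge1$, the first two terms sum to at most $5/(3D)$. So $2u_{b_0}-U_{b_0}\ge1/(3D)>1/M$, and \eqref{e:active} forces $b_0=M$.

\medskip\noindent\underline{Step 3: $D\ge K/5$.} Put $A=\sum_{i=K+1}^Mu_i^2$. For $b>M$ we have $U_b\ge A+\sum_{i=M+1}^bu_i^2$. Summing \eqref{e:V} twice, with $y_i=n-i+1$, gives
\[
0\le\sum_{b=M+1}^n(V_b-V_M)\le\sum_{i=M+1}^n\Big(2y_iu_i-\frac{y_i(y_i+1)}2u_i^2\Big)-\frac{K(K+1)}2A .
\]
Each summand on the right is at most $2y_i/(y_i+1)<2$, so $A<4/K$. On the other hand,
\[
A=\sum_{j=0}^{M-K-1}\frac1{(D+j)^2}\ge\frac1D-\frac1{8K}.
\]
Thus $D\ge K/5$. In particular $D>1$, so there is a second active point.

\medskip\noindent\underline{Step 4: the improving roster.} Let $b_1$ be the second active point. For $M<k<b_1$, the same rosters in the support contain $k$ and $k+1$, so $D_k=D_{k+1}+1\le2D_{k+1}$. Therefore
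\[
2(u_{k+1}-u_k)=2u_ku_{k+1}\ge u_{k+1}^2\ge U_{k+1}-U_k .
\]
Together with \eqref{e:active} at $b_1$, this yields $2u_{M+1}-U_{M+1}\le1/M$. Hence $\psi_1(u_{M+1})\le U_M+1/M$. By \eqref{e:U} and Step~3,
\[
\Phi(S^*)-\lambda=\psi_1(u_{M+1})-2u_M+U_M\le\frac2{D^2}-\frac2{3M}\le\frac{50}{K^2}-\frac2{3M}<0,
\]
where the last inequality uses $K^2\ge100n$.

\medskip\noindent\underline{Step 5: strict complementarity and credibility.} For each $\alpha<1$, choose $(\mu,u,\lambda)$ from Lemma~\ref{l:test} in the same way. Every limit point as $\alpha\to1$ is such a triple for the limit problem. So, for $\alpha$ near $1$, we have $\mu([1,M])>0$, $h_{M+1}>0$, and $\Phi(S^*)<\lambda$. The strict inequality in Step~1 also persists, so $\mu$ uses only intervals of length $M$.

Under $\mu$, a retained worker $i$ has $L_i=M$ if $i-1\notin S$, and $L_i<M$ otherwise. Since $q_{L+1}-q_1<q_L$, condition \eqref{e:cred} holds strictly. Now use $S^*$ with probability $\varepsilon$ and $\mu$ otherwise. Each position of $S^*$, and each adjacent pair in it, is already retained with positive probability under $\mu$. So \eqref{e:cred} persists for small $\varepsilon$. Differentiating \eqref{e:C} at $\varepsilon=0$ gives $\Phi(S^*)-\lambda<0$, which completes the proof.
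\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:strong}}]
Put $\gamma_j=(q_n-q_j)/q_n^2$. The hypothesis says that $\gamma_{j+1}\le\gamma_j/2$, and it implies $q_j\ge(1-2^{-j})q_n$. In particular $q_n-q_1\le q_1\le D_i$, so every strategy is credible.

Apply Lemma~\ref{l:test} to the connected rosters, with $\ell_i=\max\{1,M-i+1\}$. Let $\eta=1/q_n-\theta\ge0$ and $\lambda'=\lambda-\eta M$. For an interval $I$, let $e(I)=\sum_{i\in I}(\psi_{L_i(I)}(u_i)-1/q_n)$. Then
\[
\Phi(S)=\eta|S|+\sum_{I\text{ a run of }S}e(I),
\]
and $e(I)\ge\lambda'$ if $|I|=M$. Since $\psi_j(1/q_n)=1/q_n+\gamma_j$, inserting the constant vector $1/q_n$ in \eqref{e:dual} gives $\lambda'\ge\gamma_1+\dots+\gamma_M>0$.

\medskip\noindent\underline{Step 1: short runs.} Let $I$ have length $m<M$ and last position $b$. If $m=1$ or $b\le M$, then $1/q_n\le u_i\le1/q_{L_i(I)}$ on $I$, so $e(I)\ge\gamma_1+\dots+\gamma_m$. If $b\ge M$, extend $I$ leftwards to length $M$ and use $\psi_j\le1/q_j$ to get
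\begin{equation}\label{e:omega}
e(I)\ge\lambda'-\omega_m,\qquad\omega_m=\sum_{j=m+1}^M\gamma_j\frac{q_n}{q_j}.
\end{equation}
We have $q_n/q_j\le8/7$ for $j\ge3$, and $\sum_{j\ge3}\gamma_j\le\gamma_2$. In all cases, therefore,
\[
e(I)\ge\gamma_1\quad\text{if }m=1,\qquad e(I)\ge\gamma_1+\tfrac67\gamma_2\quad\text{if }m\ge2 .
\]

\noindent\underline{Step 2: disconnected rosters.} Let $S$ have at least two runs. A run of length at least $M$ contributes at least $\lambda$ to $\Phi(S)$, and every run contributes a positive amount. So $\Phi(S)>\lambda$ if such a long run exists.

Otherwise let $m<M$ be the length of the last run. It ends at a position $b\ge M$. By \eqref{e:omega}, it suffices to show that the values $e(I)$ of the other runs sum to more than $\omega_m$. If those runs contain at least two workers, the sum is at least
\[
\gamma_1+\tfrac67\gamma_2\ge\tfrac{20}7\gamma_2>\big(\tfrac43+\tfrac87\big)\gamma_2\ge\omega_m .
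\]
If they contain one worker, then $m=M-1$ and $\omega_m\le\frac43\gamma_2<\gamma_1$. Thus $\Phi(S)>\lambda$, and Lemma~\ref{l:test} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:core}}]
Put $Y=20K$. Let $\mathcal R$ be the family of rosters with the stated property, and apply Lemma~\ref{l:test} with $\ell_i=\max\{1,n-Y-i+1\}$. Given $S\notin\mathcal R$, we find a roster $T$ with $\Phi(T)<\Phi(S)$.

Let $a=\min S$, and let $k>a$ be the last AI position in $[1,n-Y]$. Let $N\ge1$ be the number of humans before $k$, and put $y=n-k+1>Y$. Then $k\le N+K$ and $n-K<N+y\le n$.

\medskip\noindent\underline{Case 1: $N\le Y$.} Take $T=(S\cup\{k\})\setminus\{a\}$ and $L=L_k(T)$. Then $L>n-2Y-K\ge0.59n$. No worker in $S\cap T$ has a shorter cascade in $T$. Moreover, $L_a(S)\le Y$ and $1/q_n\le u_a\le1/q_{L_a(S)}$. Hence
\[
\Phi(S)-\Phi(T)\ge\psi_Y(1/q_n)-\frac1{q_L}=\frac{q_n-q_Y}{q_n^2}-\frac{q_n-q_L}{q_nq_L}.
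\]
By concavity, the ratio of the second fraction to the first is at most $\frac{n-L}{n-Y}\cdot\frac nL\le\frac{41}{59}\cdot\frac54<1$.

\medskip\noindent\underline{Case 2: $N>Y$.} We choose $T$ at random. Let $Z$ be uniform on $\{1,\dots,y\}$ and put $S^+=S\cup[a,k+Z-1]$. Obtain $T$ by deleting the first $|S^+\setminus S|$ elements of $S^+$. Then $|T|=|S|$, and all deleted positions lie in $[1,K]$.

Put $m=n-Y-K$. Each deleted position has $1/q_n\le u_i\le1/q_m$, and so $\psi_L(u_i)\ge\pi:=\psi_n(1/q_m)$ for all $L\le n$. Note that $\pi\le1/q_n$. Consequently,
\begin{equation}\label{e:move}
\Phi(S)-\Phi(T)\ge\sum_{i\in S}u_i^2\big(q_{L_i(S^+)}-q_{L_i(S)}\big)-\sum_{i\in S^+\setminus S}\big(\psi_{L_i(S^+)}(u_i)-\pi\big).
\end{equation}
We compare the expectations of both sums with
\[
\Gamma=\sum_{r=1}^N\frac{q_{r+y}-q_r}{q_{r+y}^2}>0 .
\]

\emph{The first sum.} All its terms are nonnegative. Let $i$ be the $r$th human counted backwards from $k$. Then $L_i(S)\le r$ and $L_i(S^+)\ge r+Z$. Also $n-i+1\le r+y+K$, so $u_i\ge20/(21q_{r+y})$. Concavity gives $\E(q_{r+Z}-q_r)\ge\frac12(q_{r+y}-q_r)$. The first sum therefore has expectation at least $\frac12(\frac{20}{21})^2\Gamma>0.45\,\Gamma$.

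\emph{The second sum.} Fix an AI position $i>a$, and let $t=\min\{y,n-i+1\}$. It belongs to $S^+$ with probability $t/y$. Conditional on this event, $L_i(S^+)$ stochastically dominates the uniform distribution on $\{1,\dots,t\}$. By Lemma~\ref{l:avg}, its expected contribution is at most
\begin{equation}\label{e:three}
\frac ty\Big(\frac1{\bar q_t}-\pi\Big)\le\frac{4\Delta}{yq_y^2}+\Big(\frac1{q_y}-\frac1{q_{y+N}}\Big)+\Big(\frac1{q_{y+N}}-\pi\Big).
\end{equation}
We bound the three terms in turn.

(i) The $r$th term of $\Gamma$ equals $(1-q_r/q_{r+y})/q_{r+y}$. For $r\le Y$ it is thus at least $\frac y{y+r}\cdot\frac{q_y-q_r}{q_y^2}$. Both factors decrease in $r$. Their averages over $r\le Y$ are at least $2/3$ and $\Delta/(yq_y^2)$, respectively. Chebyshev's sum inequality gives $\Gamma\ge\frac23Y\Delta/(yq_y^2)$. So the first term of \eqref{e:three} is at most $6\Gamma/Y$.

(ii) Since $q_{r+y}-q_r\ge y\,d_{r+y}$ and $q_{r+y}/q_{r+y-1}\le(y+1)/y$, the second term is
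\[
\sum_{r=1}^N\frac{d_{r+y}}{q_{r+y}q_{r+y-1}}\le\frac{y+1}{y^2}\,\Gamma\le\frac\Gamma Y .
\]

(iii) The third term is at most $1/q_m-\pi=(q_n-q_m)/q_m^2$. Let $B=\max\{N,y\}$, so that $B\ge(n-K)/2\ge2Y$. Both $N$ and $y$ exceed $Y$, so
\[
q_n^2\,\Gamma\ge\sum_{r=1}^N\sum_{s=1}^yd_{r+s}\ge Y(q_{Y+B}-q_Y)\ge\frac{YB}{Y+K}(q_n-q_m).
\]
The last step compares slopes of $q$, using $Y\le m$ and $Y+B\le n$. As $q_n/q_m\le n/m\le100/79$, the third term is at most $\frac{21}{40}(\frac{100}{79})^2\,\Gamma/Y<\Gamma/Y$.

There are at most $K$ AI positions. The second sum in \eqref{e:move} thus has expectation at most $8K\Gamma/Y=0.4\,\Gamma$. Hence $\E[\Phi(S)-\Phi(T)]>0$, and some realization of $T$ is the required roster.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:wage}}]
For a sequence $\phi_1<\dots<\phi_n$, let $\bar\phi_i=\E_\mu[\phi_{L_i}\mid i\in S]$ and $Q(\mu)=\sum_ih_i\bar\phi_i^2$. Let $\mathcal I$ consist of the three intervals of length $n-2$, indexed by their last position $b\in\{n-2,n-1,n\}$. The sum $\sum_{i\in S}\phi_{L_i}^2$ is constant on $\mathcal I$. For strategies on $\mathcal I$, minimizing $Q$ is therefore the same as maximizing $\sum_ih_i\operatorname{Var}(\phi_{L_i}\mid i\in S)$.

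Take first $\phi_1=0$ and $\phi_j=j$ for $j\ge2$. Each position $3\le i\le n-3$ contributes $\operatorname{Var}(b)$, and the other five contribute a bounded amount. As $n\to\infty$, all minimizers of $Q$ thus approach the weights $(\frac12,0,\frac12)$, so $\bar\phi_{n-2}\to\frac32$ and $\bar\phi_{n-1}\to2$. Fix $n$ so large that every minimizer satisfies
\begin{equation}\label{e:rev}
h_{n-2},\,h_{n-1}>0,\qquad\bar\phi_{n-2}<\bar\phi_{n-1}.
\end{equation}
By compactness, this remains true after replacing $\phi_j$ with $\phi_j-\delta j^2$ for a small $\delta>0$. The new sequence is strictly increasing and strictly concave.

Now set $p_n=1$ and $p_{n-j}=1-(1+\varepsilon\phi_j)/3$ for $j\ge1$. For small $\varepsilon>0$ this is an admissible technology with $q_n\le2q_1$, so every strategy is credible. After rescaling, $q_j=1+\varepsilon\phi_j$ and $\theta=1/3$. Uniformly in $\mu$,
\[
C(\mu)=\E_\mu\Big[\tfrac23|S|-\varepsilon\sum_{i\in S}\phi_{L_i(S)}\Big]+\varepsilon^2Q(\mu)+O(\varepsilon^3).
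\]
The bracket is constant on $\mathcal I$. On every other roster it is larger by at least a fixed positive multiple of $\varepsilon$. So every limit point of optimal strategies as $\varepsilon\to0$ is supported on $\mathcal I$ and minimizes $Q$ there. For small $\varepsilon$, every optimal strategy therefore satisfies \eqref{e:rev}. This gives $D_{n-2}<D_{n-1}$, that is, $w_{n-2}^*>w_{n-1}^*$.
\end{proof}

\end{document}
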